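\documentclass[11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the duality theorem for Orlicz-Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kami\'nska, Le\'snik and Raynaud described isometrically the K\"othe dual of an
Orlicz-Lorentz space $\Lambda_{\varphi,w}$, with the Luxemburg or the Amemiya norm,
by two modulars: $\inf\{\int\varphi_*(f^*/|g|)|g|:g\prec w\}$ and
$\int\varphi_*((f^*)^0/w)w$, where $(f^*)^0$ is Halperin's level function. We give a
short, self-contained proof. A cycle of three inequalities shows that both modulars
equal the convex conjugate of the Orlicz-Lorentz modular, and the level intervals are
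found by maximizing $\int_0^t(f^*-\lambda w)$ in $t$. The identity between the two
modulars is obtained for every Orlicz function and every decreasing weight. Sequence
spaces are covered by the same argument.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to prove in an elementary way the duality theorem of
Kami\'nska, Le\'snik and Raynaud \cite[Theorem 4.8]{KLR} for the Orlicz-Lorentz space
$\Lambda_{\varphi,w}$ generated by an $N$-function $\varphi$ and a decreasing weight
$w$. According to that theorem the dual norms are generated by the modular
$P_{\varphi_*,w}$, where
\begin{equation}\label{eq:P}
P_{\psi,w}(f)=\inf\Big\{\int_I\psi\Big(\frac{f^*}{|g|}\Big)|g|:\ g\prec w\Big\},
\end{equation}
and this modular can be computed from the level function of $f^*$. The modular
\eqref{eq:P} comes from \cite{KR1}. The case $\varphi(u)=u^p$ of the level function
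formula is due to Halperin \cite{Ha}.

In \cite{KLR} the first assertion is deduced from Lozanovskii's duality theorem. The
second is reached through an algorithm minimizing \eqref{eq:P} for simple functions,
followed by two approximation arguments. Kami\'nska and Raynaud \cite{KR2} later
treated arbitrary Orlicz functions and, more generally, abstract Lorentz spaces. They
introduce three auxiliary classes of functions and identify the dual through a Fatou
property and a second K\"othe dual; for the equality of the two modulars they rely on
\cite{KLR}. As they point out, the level function formula for the norm is also implicit
in Sinnamon's work on down norms \cite{Si}, once his level functions are related to
Halperin's as in \cite{FLM}. To our recollection, level functions were applied to
spaces of Orlicz-Lorentz type already by Nakamura \cite{Nk}, whose paper we have not
been able to consult.

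Here we put a third modular next to these two, the convex conjugate $S_{\psi,w}$ of the
Orlicz-Lorentz modular, and prove that
\begin{equation}\label{eq:cycle}
S_{\psi,w}(f)\le P_{\psi,w}(f)\le\int_I\psi\Big(\frac{(f^*)^0}{w}\Big)w\le S_{\psi,w}(f).
\end{equation}
The first inequality is Young's, and each of the other two takes one explicit choice
of test functions. Both halves of the theorem then follow at once. We use no duality
theorem for Calder\'on-Lozanovskii, Lorentz or Orlicz spaces, no minimization
procedure and no continuity property of $f\mapsto f^0$. What we need about level
functions is proved in one lemma. The assumption $\int_0^\infty w=\infty$ made in
\cite{KLR} for the level function formula turns out to be unnecessary. Moreover $\psi$
in \eqref{eq:cycle} may be any Orlicz function. The identity of the two modulars is
announced in this generality in the abstract of \cite{KLR}, but it is proved there for
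$N$-functions, and \cite[Section 3]{KT} lists only one inequality as known in general.

The individual tools have precedents. The inverse level function is taken from
\cite{KLR}, and testing against functions constant on level intervals goes back to
\cite{Ha}. Maximizing $\int_0^t(f^*-\lambda w)$ is the dual form of the least concave
majorant construction of level functions \cite{Lo,Si}. It is familiar in isotonic
estimation \cite{Gr}, as is the use of convex duality \cite{BB}. The passage from
conjugate modulars to dual norms is classical \cite{Na}.

Section 2 expresses the dual norms through $S_{\varphi_*,w}$, and section 3 constructs
the level intervals. In section 4 we prove \eqref{eq:cycle} and the main result,
Theorem \ref{th:main}. Section 5 deals with sequences.

We now fix the notation. Let $I=[0,\alpha)$, $0<\alpha\le\infty$, let $L^0$ be the space
of real measurable functions on $I$, and let $f^*$ be the decreasing rearrangement of
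$f\in L^0$. Decreasing means non-increasing, $|E|$ is the Lebesgue measure of $E$, and
$\mathcal D$ is the cone of decreasing functions $(0,\alpha)\to[0,\infty)$. A
\emph{weight} is a positive $w\in\mathcal D$ with $W(t)=\int_0^tw<\infty$ for $t\in I$.
We put $W(\alpha)=\int_Iw$, and write $g\prec w$ if $\int_0^tg^*\le W(t)$ for all
$t\in I$.

An \emph{Orlicz function} is a convex, strictly increasing
$\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$; we set $\psi(\infty)=\infty$. Its
complementary function is $\psi_*(s)=\sup_{u\ge0}(su-\psi(u))\in[0,\infty]$. If $\psi'$
denotes the left derivative, with $\psi'(0)=0$, then Young's inequality reads
\begin{equation}\label{eq:young}
su\le\psi(u)+\psi_*(s),\qquad\text{with equality for } s=\psi'(u).
\end{equation}
An Orlicz function $\varphi$ is an \emph{$N$-function} if $\varphi(u)/u$ tends to $0$ at
$0$ and to $\infty$ at $\infty$. Then $\varphi_*$ is an $N$-function and
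$\varphi_{**}=\varphi$ \cite{KrR}. In \eqref{eq:P} the integrand at a point where $g=0$
is $0$ if $f^*=0$ and $\infty$ otherwise.

The \emph{Orlicz-Lorentz modular} is $I_{\varphi,w}(f)=\int_I\varphi(f^*)w$. For
$m=I_{\varphi,w}$ or $m=P_{\psi,w}$, the set of $f\in L^0$ with $m(kf)<\infty$ for some
$k>0$ carries the \emph{Luxemburg} and \emph{Amemiya} norms
\[
\|f\|=\inf\{c>0:m(f/c)\le1\},\qquad \|f\|^0=\inf_{k>0}\frac{1+m(kf)}k .
\]
Since $m(\theta f)\le\theta m(f)$ for $0<\theta\le1$, each expression is finite exactly
on this set. The resulting spaces are denoted by $\Lambda_{\varphi,w}$,
$\Lambda^0_{\varphi,w}$ for the first modular, and by $\mathcal M_{\psi,w}$,
$\mathcal M^0_{\psi,w}$ for the second.

The K\"othe dual $X'$ of a Banach function space $X$ consists of all $f$ for which
$\|f\|_{X'}=\sup\{\int_I|fh|:\|h\|_X\le1\}$ is finite. We use two textbook forms of the
Hardy-Littlewood inequality \cite[Ch.~2, Propositions 3.3 and 4.2]{BS}: for $t\in I$ and
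rearrangement invariant $X$,
\begin{gather}
\int_0^tg^*=\sup_{|E|=t}\int_E|g|,\label{eq:HL1}\\
\|f\|_{X'}=\sup\Big\{\int_If^*h:\ h\in\mathcal D,\ \|h\|_X\le1\Big\}.\label{eq:HL2}
\end{gather}
The second formula holds for sequence spaces as well.

\section{The dual space and the conjugate modular}

For an Orlicz function $\psi$ and $f\in L^0$ define
\[
S_{\psi,w}(f)=\sup\Big\{\int_If^*h-\int_I\psi_*(h)w:\ h\in\mathcal D,\
\int_I\psi_*(h)w<\infty\Big\}.
\]
If $\varphi$ is an $N$-function and $\psi=\varphi_*$, the subtracted term is
$I_{\varphi,w}(h)$.

\begin{proposition}\label{prop:norms}
Let $\varphi$ be an $N$-function and $S=S_{\varphi_*,w}$. For every $f\in L^0$,
\[
\|f\|_{(\Lambda^0_{\varphi,w})'}=\inf\{c>0:S(f/c)\le1\},\qquad
\|f\|_{(\Lambda_{\varphi,w})'}=\inf_{k>0}\frac{1+S(kf)}k .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:HL2}, $\|f\|_{(\Lambda^0_{\varphi,w})'}\le c$ means that
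$\int_I(f^*/c)\,kh\le1+I_{\varphi,w}(kh)$ for all $h\in\mathcal D$ and $k>0$. This is the
condition $S(f/c)\le1$, which proves the first formula.

For the second, let
\[
v(r)=\sup\Big\{\int_If^*h:\ h\in\mathcal D,\ I_{\varphi,w}(h)\le r\Big\},\qquad r\ge0 .
\]
Then $v(1)=\|f\|_{(\Lambda_{\varphi,w})'}$ by \eqref{eq:HL2}, and clearly
$kv(1)\le1+S(kf)$ for all $k>0$. For the converse assume $v(1)<\infty$. As
$I_{\varphi,w}$ is convex on $\mathcal D$, the increasing function $v$ is concave, and it
is finite since $v(r)\le rv(1)$ for $r\ge1$. So it has a supporting line,
$v(r)\le v(1)+\mu(r-1)$ with $\mu\ge0$. If $\nu>\mu$ and $h\in\mathcal D$ has
$r=I_{\varphi,w}(h)<\infty$, then
\[
\int_If^*h-\nu I_{\varphi,w}(h)\le v(r)-\mu r\le v(1)-\mu .
\]
Hence $\nu(1+S(f/\nu))\le v(1)+\nu-\mu$, and we let $\nu\downarrow\mu$.
\end{proof}

\section{A construction of the level intervals}

Let $f=f^*$ and suppose that $F(t)=\int_0^tf$ is finite on $I$. For $0\le a<b\le\alpha$
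put
\[
F(a,b)=\int_a^bf,\qquad W(a,b)=\int_a^bw,\qquad R(a,b)=\frac{F(a,b)}{W(a,b)},
\]
where $R(a,\infty)$ is understood as $\limsup_{t\to\infty}R(a,t)$. Following
\cite{Ha,KLR}, $(a,b)$ is a \emph{level interval} of $f$ if $R(a,b)>0$ and
$R(a,t)\le R(a,b)$ for all $t\in(a,b)$. It is a \emph{maximal level interval} (m.l.i.) if
no other level interval contains it. The \emph{level function} $f^0$ and the
\emph{inverse level function} $w^f$ are given by
\[
f^0=R(a,b)\,w,\qquad w^f=\frac f{R(a,b)}\qquad\text{on each m.l.i. }(a,b),
\]
and by $f^0=f$, $w^f=w$ elsewhere.

\begin{lemma}\label{lem:level}
Let $f=f^*$ satisfy
\begin{equation}\label{eq:star}
\sup_{t\in I}\,\big(F(t)-\lambda W(t)\big)<\infty\qquad\text{for every }\lambda>0 .
\end{equation}
Then the m.l.i.\ of $f$ are pairwise disjoint, and $f$ and $w$ are integrable on each of
them. Moreover $f^0=\rho w$ a.e., where $\rho\in\mathcal D$ equals $R(a,b)$ on each
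m.l.i.\ $(a,b)$ and $\int_{\{\rho>\lambda\}}w<\infty$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Put $D_\lambda=F-\lambda W$ for $\lambda>0$. If $W(\alpha)<\infty$, then $F$ is bounded
and $D_\lambda$ extends continuously to the compact interval $[0,\alpha]$. If
$W(\alpha)=\infty$, then $\alpha=\infty$ and \eqref{eq:star} gives $F(t)/W(t)\to0$ as
$t\to\infty$. So $R(a,\infty)=0$ for all $a$, and $D_\lambda$ tends to
$D_\lambda(\alpha):=-\infty$. In both cases $F(b)$ and $W(b)$ are finite for every level
interval $(a,b)$, and $D_\lambda$ has a first maximum point $a_\lambda$ and a last
maximum point $b_\lambda$ in $[0,\alpha]$, with $W(b_\lambda)<\infty$. For $\mu<\lambda$
the function $D_\mu-D_\lambda=(\lambda-\mu)W$ is strictly increasing, so
$D_\mu(t)<D_\mu(b_\lambda)$ for $t<b_\lambda$. Thus
\begin{equation}\label{eq:order}
b_\lambda\le a_\mu\qquad\text{whenever }\mu<\lambda .
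\end{equation}

(a) \emph{Definition of $\rho$.} Let $t\in(0,\alpha)$. If $f(t)=0$, put $\rho(t)=0$. If
$f(t)>0$, consider
\[
m_-(\lambda)=\max_{[0,t]}D_\lambda,\qquad m_+(\lambda)=\max_{[t,\alpha]}D_\lambda .
\]
These are finite convex functions of $\lambda>0$, hence continuous. Since $f=f^*$ is
right-continuous, $F(s)>F(t)$ for $s>t$, and so $m_-(\lambda)\le F(t)<m_+(\lambda)$ for
small $\lambda$. For large $\lambda$ we have
$m_+(\lambda)\le m_+(1)-(\lambda-1)W(t)<0\le m_-(\lambda)$. Choose $\rho(t)>0$ at which
$m_-$ and $m_+$ agree. Then $D_{\rho(t)}$ attains its maximum both on $[0,t]$ and on
$[t,\alpha]$, that is,
\begin{equation}\label{eq:rho}
a_{\rho(t)}\le t\le b_{\rho(t)} .
\end{equation}
By \eqref{eq:order} and \eqref{eq:rho}, $\rho$ is decreasing and
$\{\rho>\lambda\}\subset(0,b_\lambda]$, so $w$ is integrable on this set. If
$a_\lambda<t<b_\lambda$, then $f(t)>0$, for otherwise $D_\lambda$ would decrease strictly
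after $t$. The same two relations then give $\rho(t)=\lambda$.

(b) \emph{The m.l.i.\ are the nonempty intervals $(a_\lambda,b_\lambda)$.} Observe that
$R(s,t)-\lambda$ has the sign of $D_\lambda(t)-D_\lambda(s)$ when $s<t$ and
$W(t)<\infty$. Hence a nonempty $(a_\lambda,b_\lambda)$ is a level interval with
$R(a_\lambda,b_\lambda)=\lambda$. These intervals are disjoint by \eqref{eq:order}, so it
remains to see that every level interval $(a,b)$ lies in one of them. For $s\in(a,b)$
the number $R(a,b)$ is a weighted mean of $R(a,s)$ and $R(s,b)$, and therefore
$R(a,s)\le R(s,b)$. But $s=a_\lambda$ would give $R(a,s)>\lambda\ge R(s,b)$, and
$s=b_\lambda$ would give $R(a,s)\ge\lambda>R(s,b)$. So $(a,b)$ contains no $a_\lambda$
and no $b_\lambda$. It does contain a point $t$ with $f(t)>0$, and \eqref{eq:rho} forces
$(a,b)\subset(a_{\rho(t)},b_{\rho(t)})$.

(c) \emph{The equality $f^0=\rho w$.} It holds on the m.l.i.\ by (a) and (b), and
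trivially where $f=0$. Any other $t\in(0,\alpha)$ equals $a_{\rho(t)}$ or $b_{\rho(t)}$
by \eqref{eq:rho}, so it is an interior maximum point of $D_{\rho(t)}$. Unless $t$ is one
of the countably many discontinuities of $f$ or $w$, the derivative $f(t)-\rho(t)w(t)$
of $D_{\rho(t)}$ at $t$ exists and vanishes. Thus $f^0(t)=f(t)=\rho(t)w(t)$.
\end{proof}

\section{Dual norms in terms of level functions}

We can now prove the inequalities \eqref{eq:cycle}.

\begin{theorem}\label{th:modular}
Let $\psi$ be an Orlicz function and $w$ a weight. Then $P_{\psi,w}(f)=S_{\psi,w}(f)$ for
every $f\in L^0$. If $f\in\mathcal M_{\psi,w}$, then $w^{f^*}\prec w$ and
\begin{equation}\label{eq:identity}
P_{\psi,w}(f)=\int_I\psi\Big(\frac{(f^*)^0}w\Big)w
=\int_I\psi\Big(\frac{f^*}{w^{f^*}}\Big)w^{f^*}.
\end{equation}
\end{theorem}

\begin{proof}
We write $f$, $P$, $S$ for $f^*$, $P_{\psi,w}$, $S_{\psi,w}$.

\textbf{(I)} \emph{$S(f)\le P(f)$.} Let $g\prec w$ and $h\in\mathcal D$. Each set
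$\{\psi_*(h)>s\}$ is an interval starting at $0$, so by \eqref{eq:HL1} the integral of
$|g|$ over it is at most that of $w$. Integrating in $s>0$ we get
$\int_I\psi_*(h)|g|\le\int_I\psi_*(h)w$. Hence by \eqref{eq:young},
\[
\int_Ifh\le\int_I\psi\Big(\frac f{|g|}\Big)|g|+\int_I\psi_*(h)|g|
\le\int_I\psi\Big(\frac f{|g|}\Big)|g|+\int_I\psi_*(h)w .
\]

\textbf{(II)} \emph{If $S(kf)<\infty$ for some $k>0$, then \eqref{eq:star} holds.} Given
$\lambda>0$, let $s=\psi(\lambda)/\lambda>0$. Since $su\le\psi(u)$ for $u\ge\lambda$, we
have $\psi_*(s)\le s\lambda$. The choice $h=s\chi_{(0,t)}$ now gives
$s(kF(t)-\lambda W(t))\le S(kf)$ for all $t\in I$.

In the next two steps we assume \eqref{eq:star} and apply Lemma \ref{lem:level}.

\textbf{(III)} \emph{$P(f)\le\int_I\psi(f/w^f)w^f=\int_I\psi(f^0/w)w$.} On an m.l.i.\
$(a,b)$ both integrals equal $\psi(R(a,b))W(a,b)$, and elsewhere the integrands
coincide. So we only need $w^f\prec w$. Let $|E|=t\in I$. If $(a,b)$ is an m.l.i.\ and
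$d=|E\cap(a,b)|$, then, as $f$ is decreasing and $(a,b)$ is a level interval,
\[
\int_{E\cap(a,b)}w^f\le\frac1{R(a,b)}\int_a^{a+d}f\le\int_a^{a+d}w .
\]
Replacing $E\cap(a,b)$ by $(a,a+d)$ in every m.l.i., we obtain a set $E'$ with $|E'|=t$
and $\int_Ew^f\le\int_{E'}w\le W(t)$. By \eqref{eq:HL1}, $w^f\prec w$.

\textbf{(IV)} \emph{$\int_I\psi(f^0/w)w\le S(f)$.} Put
\[
\rho_n=\min(\rho,n)\,\chi_{\{\rho>1/n\}},\qquad h_n=\psi'(\rho_n)\in\mathcal D .
\]
The function $\psi_*(h_n)$ is bounded and vanishes outside $\{\rho>1/n\}$, so
$\int_I\psi_*(h_n)w<\infty$. On each m.l.i., $h_n$ is constant and $f$, $f^0$ have the
same integral. Together with the equality case of \eqref{eq:young} this gives
\[
\int_Ifh_n=\int_If^0h_n\ge\int_I\rho_nh_nw=\int_I\psi(\rho_n)w+\int_I\psi_*(h_n)w .
\]
Thus $\int_I\psi(\rho_n)w\le S(f)$. Since $\rho_n\uparrow\rho=f^0/w$ a.e., the claim
follows by monotone convergence.

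By (I), (III) and (IV), condition \eqref{eq:star} implies $P(f)=S(f)$ and
\eqref{eq:identity}. If \eqref{eq:star} fails, then $P(kf)=S(kf)=\infty$ for all $k>0$ by
(I) and (II); in particular $f\notin\mathcal M_{\psi,w}$.
\end{proof}

\begin{remark}
The first equality in \eqref{eq:identity} remains true for $f\notin\mathcal M_{\psi,w}$
with $f^*$ locally integrable, where $(f^*)^0$ is well defined because the m.l.i.\ are
always disjoint \cite{Ha}. Indeed, if some m.l.i.\ has $W(a,b)=\infty$ or
$R(a,b)=\infty$, the integral is infinite. Otherwise step (III) applies unchanged and
shows that the integral is at least $P_{\psi,w}(f)=\infty$.
\end{remark}

Proposition \ref{prop:norms} and Theorem \ref{th:modular} with $\psi=\varphi_*$ together
give the duality theorem.

\begin{theorem}\label{th:main}
For every $N$-function $\varphi$ and every decreasing weight $w$,
\[
(\Lambda_{\varphi,w})'=\mathcal M^0_{\varphi_*,w}\qquad\text{and}\qquad
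(\Lambda^0_{\varphi,w})'=\mathcal M_{\varphi_*,w}
\]
isometrically, that is,
\begin{align*}
\|f\|_{(\Lambda_{\varphi,w})'}&=\inf_{k>0}\frac{1+P_{\varphi_*,w}(kf)}k,\\
\|f\|_{(\Lambda^0_{\varphi,w})'}&=\inf\{c>0:P_{\varphi_*,w}(f/c)\le1\}.
\end{align*}
For every $f$ in the dual space, the infimum defining $P_{\varphi_*,w}(f)$ is attained at
$g=w^{f^*}$, and
\[
P_{\varphi_*,w}(f)=\int_I\varphi_*\Big(\frac{(f^*)^0}w\Big)w
=\int_I\varphi_*\Big(\frac{f^*}{w^{f^*}}\Big)w^{f^*}.
\]
\end{theorem}

\begin{remark}
The K\"othe dual represents the whole Banach dual exactly when the space is order
continuous \cite[Ch.~1, Corollary 4.3]{BS}. By \cite{Ka} this is so if
$\varphi(2u)\le K\varphi(u)$ for large $u$ and $\alpha<\infty$, or for all $u$ and
$W(\infty)=\infty$. In these cases Theorem \ref{th:main} describes the Banach duals, as
in \cite[Theorem 2.2(2)]{KLR}. The case $\alpha=\infty$, $W(\infty)<\infty$, also listed
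there, must be excluded: the functions $\chi_{(n,\infty)}$ then have the same finite
positive norm, so the space is not order continuous.
\end{remark}

\section{Sequence case}

Let $w=(w_i)$ be a positive decreasing sequence. Replacing integrals by sums in the
definitions of $\Lambda_{\varphi,w}$, $\mathcal M_{\psi,w}$, $P_{\psi,w}$ and
$S_{\psi,w}$, we obtain the spaces $\lambda_{\varphi,w}$, $\mathfrak m_{\psi,w}$ and the
modulars $p_{\psi,w}$, $s_{\psi,w}$. The superscript $0$ on a space again indicates the
Amemiya norm. For $x=x^*$ let
\[
r(a,b)=\sum_{a<i\le b}x_i\Big/\sum_{a<i\le b}w_i,
\]
where $0\le a<b$ are integers, and $b=\infty$ is allowed if $\sum_iw_i<\infty$. The set
$\{i\in\mathbb N:a<i\le b\}$ is a \emph{level interval} of $x$ if $r(a,b)>0$ and
$r(a,j)\le r(a,b)$ for $a<j<b$. The \emph{level sequence} is $x^0_i=r(a,b)w_i$ on each
maximal level interval and $x_i^0=x_i$ elsewhere.

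\begin{theorem}
For every $N$-function $\varphi$ and every decreasing weight sequence $w$,
\[
(\lambda_{\varphi,w})'=\mathfrak m^0_{\varphi_*,w}\qquad\text{and}\qquad
(\lambda^0_{\varphi,w})'=\mathfrak m_{\varphi_*,w}
\]
isometrically. For every Orlicz function $\psi$ and every $x\in\mathfrak m_{\psi,w}$,
\[
p_{\psi,w}(x)=\sum_{i=1}^\infty\psi\Big(\frac{(x^*)^0_i}{w_i}\Big)w_i .
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:norms} holds for sequences with the same proof. It is therefore
enough to check that the four steps proving Theorem \ref{th:modular} can be carried out
with step functions $\bar y=\sum_iy_i\chi_{[i-1,i)}$. Take $f=\overline{x^*}$ and the
weight $\bar w$ on $[0,\infty)$. The integral of a step function over $(0,t)$ is affine
in $t$ between consecutive integers. In particular $y\prec w$ is equivalent to
$\bar y\prec\bar w$, so (I) gives $s_{\psi,w}(x)\le p_{\psi,w}(x)$. Likewise, (II) with
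integer $t$ gives \eqref{eq:star} whenever $s_{\psi,w}(kx)<\infty$ for some $k>0$.

Assume \eqref{eq:star}. Since $D_\lambda$ is affine between consecutive integers, the
endpoints $a_\lambda$, $b_\lambda$ of the m.l.i.\ of $f$ are integers or $\infty$. For
the same reason the level intervals of $f$ with such endpoints correspond exactly to the
level intervals of $x^*$. Hence the maximal ones correspond, and
$f^0=\overline{(x^*)^0}$ a.e. It follows that $\bar w^f$, $\rho$ and $h_n$ are a.e.\ step
functions, and (III), (IV) yield
\[
p_{\psi,w}(x)\le\sum_{i=1}^\infty\psi\Big(\frac{(x^*)^0_i}{w_i}\Big)w_i\le s_{\psi,w}(x).
\]
We conclude as in Theorem \ref{th:modular}.
\end{proof}

\end{document}
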